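\documentclass[preprint,11pt]{elsarticle}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge0}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mA}{\mathsf A}
\newcommand{\mB}{\mathsf B}
\begin{document}
\begin{frontmatter}
\title{Markov polynomials on the critical triangle: the factor 4 and Euclidean sail duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the coefficients of the Markov polynomial $P_{a,b}$ near the slanted side of its Newton polygon.
Evans, Veselov, and Winn made three conjectures about them: every coefficient inside the critical triangle is divisible by $4$; the coefficients on the two continued-fraction sails satisfy a duality law; and the coefficient at the penultimate convergent is $4$.
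We prove all three for every coprime pair.
We also determine the coefficient at each lattice distance $d<\min(a,b)$ from the slanted side.
It is at least $4d$, it is congruent to $4d$ modulo $16$, and it equals $4d$ exactly on the sails.
These coefficients are unchanged when one of $a,b$ is added to the other.
The proof replaces the subtraction in the Markov recursion by a single boundary term, which is computed from the conserved Markov equation.
The log-concavity conjecture of the same authors is left open.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A \emph{Markov triple} is a positive integer solution of $x^2+y^2+z^2=3xyz$. All such triples arise from $(1,1,1)$ by permutations and the exchange $z\mapsto(x^2+y^2)/z$. Starting instead from three indeterminates, one obtains the \emph{Markov polynomials}
\[
 M_{a,b}=\frac{P_{a,b}(x^2,y^2,z^2)}{x^{a-1}y^{b-1}z^{a+b-1}},
\]
indexed by coprime pairs $(a,b)$. They are the cluster variables of the once-punctured torus. Their coefficients are nonnegative by a theorem of Itsara, Musiker, Propp, and Viana; see~\cite{Propp}.

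The numerator is homogeneous of degree $a+b-1$. We set its last argument equal to $1$ and write
\[
 P_{a,b}(u,v)=\sum_{i,j\ge0}c_{ij}u^iv^j,\qquad s=1+u+v.
\]
Then $P_{1,0}=P_{0,1}=1$ and $P_{1,1}=u+v$, and the exchange relation reads
\begin{equation}\label{eq:rec}
 P_{\lambda+2\mu}=sP_\mu P_{\lambda+\mu}-u^{\mu_1}v^{\mu_2}P_\lambda
 \qquad(\lambda,\mu\in\N^2,\ \det(\lambda,\mu)=\pm1).
\end{equation}
In particular, $P_{a,b}(u,v)=P_{b,a}(v,u)$. From now on $a$ and $b$ are positive and coprime.

The Newton polygon of $P_{a,b}$ has a slanted side joining $(a,0)$ to $(0,b)$~\cite{EVW}. The \emph{height} of a lattice point is its lattice distance above that side,
\[
 h(i,j)=bi+aj-ab.
\]
The open \emph{critical triangle} is the region $i<a$, $j<b$, $h(i,j)>0$.

For $\gamma\in\Z^2$ put $D(\gamma)=a\gamma_2-b\gamma_1$, and let
\[
 K_\pm=\{\gamma\in\N^2\setminus\{0\}:\ \pm D(\gamma)\ge0\}.
\]
The \emph{sail} of $K_\pm$ is the union of the bounded edges of its convex hull. We attach the two sails to the ends of the slanted side by the maps
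\begin{equation}\label{eq:attach}
 \gamma\longmapsto(a-\gamma_1,\gamma_2)\quad(\gamma\in K_+),\qquad
 \gamma\longmapsto(\gamma_1,b-\gamma_2)\quad(\gamma\in K_-).
\end{equation}
In either case the image of $\gamma$ has height $|D(\gamma)|$. The union of the images of the two sails is the \emph{Markov sail}.

Evans, Veselov, and Winn~\cite{EVW} proposed five conjectures on the array $(c_{ij})$ and established special cases for the Fibonacci and Pell families. Evans~\cite{Evans} has since proved one of them, the saturation of the Newton polygon. A second concerns log-concavity. The other three are arithmetic:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item \emph{Factor 4.} Every coefficient inside the critical triangle is a multiple of $4$.
\item \emph{Sail duality.} Inside the critical triangle, the coefficients along a sail edge form an arithmetic progression. Its difference is minus the coefficient at the dual vertex of the other sail.
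\item \emph{Location of 4.} The coefficient at the vertex of the penultimate convergent is $4$.
\end{enumerate}
To our knowledge these three have remained open for general $(a,b)$. We prove them here. Statement~(ii) is read for the edges whose dual vertex is itself inside the triangle. One further edge meets the triangle, and we compute its coefficients separately.

The Euclidean framing is borrowed from Coll's work on the spectra of Frobenius maximal parabolics~\cite{Coll}, and the method resembles his. He follows the histograms of an integer potential through the Euclidean algorithm. He then uses a conserved identity to trade the subtraction in his recursion for a positive boundary term, which gives a subtraction-free description of a truncated profile. Here the conserved identity is the Markov equation, the boundary term begins with $4uv$, and the truncation is by height.

Several other ingredients are classical. The trace interpretation of Markov numbers is due to Cohn~\cite{Cohn}, and our words are Christoffel words~\cite{BLRS}. The comparison with the Cayley cubic $x^2+y^2+z^2-xyz=4$ was used by Zagier~\cite{Zagier}. The scattering diagrams of~\cite{GHKS,Bousseau} give another way to expand such traces. They suggested the form of the answer but are not used in the proofs.

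\begin{theorem}[Factor 4]\label{thm:four}
If $i<a$ and $j<b$, then $4$ divides $c_{ij}$.
\end{theorem}

Suppose that $0<d<\min(a,b)$. Exactly one point of $\N^2$ has height $d$, and it lies in the critical triangle. Indeed, the congruence $bi\equiv d\pmod a$ has one solution with $0<i<a$, and then $0<j<b$. Every other integer solution differs from this one by a multiple of $(a,-b)$, so it has a negative coordinate. Write $m_{a,b}(d)$ for the coefficient at this point.

\begin{theorem}[Small heights]\label{thm:small}
For $0<d<\min(a,b)$,
\[
 m_{a,b}(d)\ge4d,\qquad m_{a,b}(d)\equiv4d\pmod{16}.
\]
Moreover, $m_{a,b}(d)=4d$ if and only if the point of height $d$ lies on the Markov sail.
\end{theorem}

Thus the coefficients of small height recognize the sail. Formula~\eqref{eq:count} below gives their exact values off the sail as well.

To deduce (ii) and (iii), assume $2\le a<b$. This loses nothing, since the triangle has no lattice points when $\min(a,b)=1$. Write $b/a=[q_1,\ldots,q_n]$ with $q_n\ge2$, and put
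\[
\begin{aligned}
 g_{-1}&=(1,0),&g_0&=(0,1),&g_t&=g_{t-2}+q_tg_{t-1},\\
 r_{-1}&=b,&r_0&=a,&r_t&=r_{t-2}-q_tr_{t-1}.
\end{aligned}
\]
Then $D(g_t)=(-1)^tr_t$, $r_{n-1}=1$, and $g_n=(a,b)$. By Klein's description of continued fractions~\cite[Chapter~3]{Karpenkov}, the sails consist of the segments $[g_{t-2},g_t]$ for $1\le t\le n$, together with the primitive segment $[g_{n-1},g_n]$. The segment $[g_{t-2},g_t]$ belongs to the sail of $K_+$ for even $t$ and to that of $K_-$ for odd $t$. Let $E_t$ be its image under~\eqref{eq:attach}, and let $V_t$ be the image of $g_t$ on it. Also put $V_{-1}=(1,b)$ and $V_0=(a,1)$. The vertex \emph{dual} to $E_t$ is $V_{t-1}$.

\begin{corollary}[Sail duality and location of 4]\label{cor:sail}
Let $2\le t\le n$. The coefficients on $E_t$ inside the critical triangle, read from $V_{t-2}$ towards $V_t$, form an arithmetic progression with difference $-c(V_{t-1})=-4r_{t-1}$. In particular, $c(V_{n-1})=4$.
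\end{corollary}
\begin{proof}
The lattice points of $E_t$ are the images of $g_{t-2}+lg_{t-1}$ for $0\le l\le q_t$. Their heights are $r_{t-2}-lr_{t-1}$. These lie strictly between $0$ and $a$, except at $V_0$ and $V_n$, and those two points are not inside the triangle. The dual vertex has height $r_{t-1}$, with $0<r_{t-1}<a$. By Theorem~\ref{thm:small}, each of the coefficients in question is four times its height.
\end{proof}

The remaining edge $E_1$ has its dual vertex $V_0$ on the boundary of the triangle. Proposition~\ref{prop:first} gives its coefficients and shows that they need not be in arithmetic progression.

\medskip\noindent\textbf{Examples.}
The recursion~\eqref{eq:rec} gives the following coefficients of $P_{5,7}$:
\[
\begin{array}{c|cccc}
d&1&2&3&4\\ \hline
(i,j)&(3,3)&(1,6)&(4,2)&(2,5)\\
c_{ij}&4&8&12&32\\
\text{on the sail}&\text{yes}&\text{yes}&\text{yes}&\text{no}
\end{array}
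\]
For $(a,b)=(13,18)$, the sail points $(12,2)$, $(1,17)$, $(11,3)$, $(3,14)$, $(8,7)$ have heights $8,5,3,2,1$. Their coefficients are therefore $32,20,12,8,4$, and no expansion of $P_{13,18}$ is needed.

\medskip
The coefficients of small height are also stable under the Euclidean moves.

\begin{theorem}[Euclidean stability]\label{thm:stable}
For $0<d<\min(a,b)$,
\[
 m_{a,a+b}(d)=m_{a+b,b}(d)=m_{a,b}(d).
\]
Hence $m_{a,b+qa}(d)$ is independent of $q\ge0$.
\end{theorem}

Section~\ref{sec:words} introduces the words and their potentials, and Section~\ref{sec:boundary} computes the boundary term. Theorem~\ref{thm:four} is proved in Section~\ref{sec:expansion}, Theorem~\ref{thm:small} in Section~\ref{sec:sails}, and Theorem~\ref{thm:stable} in Section~\ref{sec:stable}.

\section{Euclidean words and their potentials}\label{sec:words}
\subsection{The potential}
Start with $\psi_0=0$. At time $t$, write a letter and update the potential by the rule
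\begin{equation}\label{eq:potential}
\begin{array}{lll}
 \psi_t<a:&\text{write }A,&\psi_{t+1}=\psi_t+b;\\
 \psi_t\ge a:&\text{write }B,&\psi_{t+1}=\psi_t-a.
\end{array}
\end{equation}
The potential stays in $[0,a+b-1]$ and satisfies
\begin{equation}\label{eq:rotation}
 \psi_t\equiv tb\pmod{a+b}.
\end{equation}
It therefore takes each value in that interval once before returning to $0$. Let $\omega(a,b)$ be the word written during this period. It contains $a$ letters $A$ and $b$ letters $B$. We index its positions by $\Z/(a+b)$.

The \emph{depth} of position $t$ is
\[
 \rho(t)=\begin{cases}\psi_t,&\text{if the letter is }A,\\
 a+b-1-\psi_t,&\text{if the letter is }B.\end{cases}
\]
The letters $A$ have depths $0,\ldots,a-1$, each occurring once. Likewise the letters $B$ have depths $0,\ldots,b-1$.

\subsection{The Euclidean moves}
Consider the substitutions
\[
 L:\ A\mapsto AB,\ B\mapsto B,\qquad R:\ A\mapsto A,\ B\mapsto AB.
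\]

\begin{lemma}[Lifting the potential]\label{lem:lift}
We have $\omega(a,a+b)=L(\omega(a,b))$ and $\omega(a+b,b)=R(\omega(a,b))$. Under $L$, every letter $A$ keeps its depth.
\end{lemma}
\begin{proof}
Apply the rule for $(a,a+b)$ to a value $\psi<a+b$. If $\psi<a$, it writes $AB$, passing through $\psi+a+b$ and ending at $\psi+b$. If $\psi\ge a$, it writes $B$ and ends at $\psi-a$. In both cases the final value is the one prescribed by~\eqref{eq:potential} for $(a,b)$. This proves the assertions about $L$.

The rule for $(a+b,b)$ writes $A$ and ends at $\psi+b$ when $\psi<a$. When $a\le\psi<a+b$, it writes $AB$, passing through $\psi+b$ and ending at $\psi-a$. This proves the assertion about $R$.
\end{proof}

\begin{proposition}[Trace formula]\label{prop:trace}
Let $\mA,\mB$ be $2\times2$ matrices over $\Z[[u,v]]$ with
\begin{equation}\label{eq:data}
 \tr\mA=\tr\mB=s,\qquad\det\mA=u,\qquad\det\mB=v,\qquad\tr\mA\mB=s(u+v).
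\end{equation}
When $\omega(a,b)$ is evaluated at these matrices, its trace is $sP_{a,b}$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lift} and the subtractive Euclidean algorithm, $\omega(a,b)=\varphi(AB)$ for some composition $\varphi$ of $L$ and $R$. For any such $\varphi$, put $X=\varphi(A)$ and $Y=\varphi(B)$, and let $\lambda,\mu$ be their vectors of letter counts. Then $\det(\lambda,\mu)=1$. We claim that
\[
 \tr X=sP_\lambda,\qquad\tr Y=sP_\mu,\qquad\tr XY=sP_{\lambda+\mu}.
\]
For the identity substitution this is~\eqref{eq:data}. The pairs belonging to $\varphi L$ and $\varphi R$ are $(XY,Y)$ and $(X,XY)$. The Cayley--Hamilton theorem gives
\[
 \tr XY^2=\tr Y\tr XY-\det Y\tr X,\qquad
 \tr X^2Y=\tr X\tr XY-\det X\tr Y.
\]
Since $\det Y=u^{\mu_1}v^{\mu_2}$ and $\det X=u^{\lambda_1}v^{\lambda_2}$, these are the recursions~\eqref{eq:rec} multiplied by $s$. The claim follows by induction on the length of $\varphi$.
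\end{proof}

\section{The conserved identity and its boundary term}\label{sec:boundary}
Let $\mathcal U$ be the multiplicative group of series in $\Z[[u,v]]$ with constant term $1$. There are unique $e,f\in\mathcal U$ such that
\begin{equation}\label{eq:ef}
 e+\frac ue=s,\qquad f+\frac vf=s.
\end{equation}
Indeed, $e=s-u/e$ determines the coefficients of $e$ degree by degree, and the same holds for $f$. Define
\begin{equation}\label{eq:matrices}
 Z=s(u+v)-\frac{uf}e-\frac{ve}f,\qquad
 \mA=\begin{pmatrix}u/e&Z\\0&e\end{pmatrix},\qquad
 \mB=\begin{pmatrix}f&0\\1&v/f\end{pmatrix}.
\end{equation}
These matrices satisfy~\eqref{eq:data}. The series $Z$ is defined by a subtraction, which the next lemma removes.

\begin{lemma}[The boundary term]\label{lem:boundary}
We have $Z=4uvW$, where
\[
 W=\Bigl(ef+\frac{uv}{ef}-s(u+v)\Bigr)^{-1}\in\mathcal U.
\]
\end{lemma}
\begin{proof}
Put $N=ef+uv/(ef)$ and $C=uf/e+ve/f$. Multiplying the two equations in~\eqref{eq:ef} gives $N+C=s^2$. Squaring them gives
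\[
 NC=u\Bigl(f^2+\frac{v^2}{f^2}\Bigr)+v\Bigl(e^2+\frac{u^2}{e^2}\Bigr)
 =u(s^2-2v)+v(s^2-2u)=s^2(u+v)-4uv.
\]
Write $T=s(u+v)$. Since $s^2-T=s$, we have $T(s^2-T)=s^2(u+v)$. Therefore
\[
 (T-C)(N-T)=T(s^2-T)-NC=4uv.
\]
The first factor is $Z$, and the second has constant term $1$.
\end{proof}

\begin{remark}
The relation $T(s^2-T)=s^2(u+v)$ says that $s/\sqrt u$, $s/\sqrt v$, and $T/\sqrt{uv}$ lie on the cubic $x^2+y^2+z^2-xyz=0$. Both Euclidean moves preserve this equation. Replacing $T$ by $C$ gives a point on the Cayley cubic, where the right side is $4$. The constant in Lemma~\ref{lem:boundary} is the difference of these two right sides.
\end{remark}

\section{A subtraction-free expansion and the factor 4}\label{sec:expansion}
A \emph{marking} of $\omega(a,b)$ is a nonempty set $S$ of positions whose letters alternate between $A$ and $B$ around the circle. Write $|S|=2k(S)$. An unmarked position is \emph{inner} if the last marked letter before it is $A$, and \emph{outer} otherwise. Put
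\[
 i(S)=k(S)+\#\{\text{outer letters }A\},\qquad
 j(S)=k(S)+\#\{\text{inner letters }B\}.
\]

\begin{proposition}[Expansion by markings]\label{prop:expansion}
We have
\begin{equation}\label{eq:expansion}
 P_{a,b}=u^a\,\frac{f^b}{se^a}+v^b\,\frac{e^a}{sf^b}
 +\sum_S4^ku^iv^j\,\frac{W^ke^{a+k-2i}f^{b+k-2j}}{s},
\end{equation}
where $k,i,j$ stand for $k(S),i(S),j(S)$. Each of the displayed fractions belongs to $\mathcal U$.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{prop:trace} to the matrices~\eqref{eq:matrices}. Expand the trace as a sum over closed paths on the two states $1$ and $2$. The two constant paths contribute $(u/e)^af^b$ and $e^a(v/f)^b$.

A path can move from state $1$ to state $2$ only at a letter $A$, with weight $Z$. It can move back only at a letter $B$, with weight $1$. Hence the nonconstant paths correspond to markings, and the inner positions are those at which the path stays in state $2$. There are $i-k$ outer and $a-i$ inner letters $A$. There are $j-k$ inner and $b-j$ outer letters $B$. The weight of the path is thus
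\[
 Z^k(u/e)^{i-k}e^{a-i}(v/f)^{j-k}f^{b-j}.
\]
Substitute $Z=4uvW$ and divide by $s\in\mathcal U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
The first term of~\eqref{eq:expansion} is divisible by $u^a$ and the second by $v^b$. Neither contributes to $c_{ij}$ when $i<a$ and $j<b$. All the other terms lie in $4\Z[[u,v]]$.
\end{proof}

We next compute the height of $(i(S),j(S))$. The marked positions cut the circle into $2k$ arcs. Consider an arc with $p$ letters $A$ and $q$ letters $B$ strictly between its ends. Assign to it the vector $(p,q+1)$ if it runs from $A$ to $B$, and the vector $(p+1,q)$ if it runs from $B$ to $A$.

\begin{lemma}[Arc vectors]\label{lem:arcs}
Let an arc have ends $x,y$ and vector $\gamma$. Then
\begin{equation}\label{eq:arc}
 D(\gamma)=\pm\bigl(1+\rho(x)+\rho(y)\bigr),
\end{equation}
with the plus sign exactly when the arc runs from $A$ to $B$. The vectors of the arcs from $A$ to $B$ sum to $(a-i(S),j(S))$. The vectors of the other arcs sum to $(i(S),b-j(S))$. Consequently
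\begin{equation}\label{eq:height}
 h(S):=h\bigl(i(S),j(S)\bigr)=k(S)+\sum_{x\in S}\rho(x).
\end{equation}
\end{lemma}
\begin{proof}
Let $x$ be the end carrying $A$ and $y$ the end carrying $B$. By the definition of depth,
\[
 1+\rho(x)+\rho(y)=a+b+\psi_x-\psi_y.
\]
If the arc runs from $x$ to $y$, then $\psi_y-\psi_x=b(p+1)-aq$. The right side is then $a(q+1)-bp=D(\gamma)$. If it runs from $y$ to $x$, then $\psi_x-\psi_y=bp-a(q+1)$. The right side is then $b(p+1)-aq=-D(\gamma)$.

The two sums follow from the counts of inner and outer letters in the proof of Proposition~\ref{prop:expansion}. Finally, $h(i,j)=D(a-i,j)$. Adding~\eqref{eq:arc} over the $k$ arcs from $A$ to $B$ gives~\eqref{eq:height}.
\end{proof}

\section{Small heights and the sails}\label{sec:sails}
\subsection{The truncated profile}
\begin{proposition}[Positive formula]\label{prop:count}
Let $n_k(d)$ be the number of markings with $k(S)=k$ and $h(S)=d$. For $0<d<\min(a,b)$,
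\begin{equation}\label{eq:count}
 m_{a,b}(d)=4d+\sum_{k\ge2}4^kn_k(d).
\end{equation}
\end{proposition}
\begin{proof}
Multiplication by a nonconstant monomial raises height by at least $\min(a,b)$. The monomials $u^a$ and $v^b$ have height $0$, and every marking has positive height by~\eqref{eq:height}. Therefore, below height $\min(a,b)$, each factor from $\mathcal U$ in~\eqref{eq:expansion} may be replaced by $1$. Only one point of $\N^2$ has height $d$, so
\[
 m_{a,b}(d)=\sum_{k\ge1}4^kn_k(d).
\]
A marking with $k=1$ is an arbitrary choice of one letter $A$ and one letter $B$. The generating function of these markings by height is the shifted product of the two depth histograms,
\[
 z(1+z+\cdots+z^{a-1})(1+z+\cdots+z^{b-1}).
\]
Since $d<\min(a,b)$, its coefficient of $z^d$ is $d$.
\end{proof}

\subsection{The equality case}
Call an element of $K_\pm$ \emph{reducible} if it is a sum of two elements of $K_\pm$. We use a standard fact about rational cones in the plane: the lattice points on the sail of $K_\pm$ are exactly the elements that are not reducible~\cite[Section~1.6]{Oda}.

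\begin{lemma}\label{lem:two}
Let $(i,j)$ be the point of height $d$, where $0<d<\min(a,b)$. Put $\gamma=(a-i,j)\in K_+$ and $\gamma'=(i,b-j)\in K_-$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $n_k(d)>0$ for some $k\ge2$;
\item both $\gamma$ and $\gamma'$ are reducible;
\item $n_2(d)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a marking of height $d$ with $k\ge2$. Then $(i(S),j(S))=(i,j)$. Lemma~\ref{lem:arcs} writes $\gamma$ as a sum of $k$ elements of $K_+$ and $\gamma'$ as a sum of $k$ elements of $K_-$. Thus (i) implies (ii). Clearly (iii) implies (i).

Assume (ii), and write $\gamma=\alpha_1+\alpha_2$ in $K_+$ and $\gamma'=\beta_1+\beta_2$ in $K_-$. Each summand has first coordinate less than $a$. Hence none is a multiple of $(a,b)$, and $D$ vanishes on none of them. Put $d_r=D(\alpha_r)$ and $d_r'=-D(\beta_r)$. These are positive integers with
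\[
 d_1+d_2=d=d_1'+d_2'.
\]
Define
\[
\begin{aligned}
 \sigma_1&=\min(d_1,d_1')-1,&\qquad\sigma_2&=d-\max(d_1,d_1')-1,\\
 \rho_1&=d_1-1-\sigma_1,&\rho_2&=d_1'-1-\sigma_1.
\end{aligned}
\]
All four numbers lie in $[0,d-1]$, and
\begin{equation}\label{eq:four}
 1+\rho_1+\sigma_1=d_1,\quad 1+\sigma_1+\rho_2=d_1',\quad
 1+\rho_2+\sigma_2=d_2,\quad 1+\sigma_2+\rho_1=d_2'.
\end{equation}
Because $d<\min(a,b)$, there is a letter $A$ of depth $\rho_r$ and a letter $B$ of depth $\sigma_r$. Call their positions $x_r$ and $y_r$.

It remains to show that these positions are distinct and alternate. Write $|\alpha|$ for the sum of the coordinates of $\alpha$. All congruences below are modulo $a+b$. We have $D(\alpha)\equiv-b|\alpha|$ for every $\alpha\in\Z^2$. By~\eqref{eq:rotation} and~\eqref{eq:four},
\[
 b(y_1-x_1)\equiv-1-\sigma_1-\rho_1=-d_1\equiv b|\alpha_1|,\qquad
 b(x_2-y_1)\equiv1+\rho_2+\sigma_1=d_1'\equiv b|\beta_1|.
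\]
In the same way, $b(y_2-x_2)\equiv b|\alpha_2|$ and $b(x_1-y_2)\equiv b|\beta_2|$. Since $b$ is invertible modulo $a+b$, the successive steps along $x_1,y_1,x_2,y_2,x_1$ are congruent to
\[
 |\alpha_1|,\quad|\beta_1|,\quad|\alpha_2|,\quad|\beta_2|.
\]
These integers are positive and sum to $|\gamma|+|\gamma'|=a+b$. The four positions are therefore distinct and occur in the stated cyclic order. They form a marking with $k=2$, whose height is $d_1+d_2=d$ by~\eqref{eq:height}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The inequality and the congruence follow from~\eqref{eq:count}. Equality holds exactly when $n_k(d)=0$ for all $k\ge2$. By Lemma~\ref{lem:two}, this means that at least one of $\gamma,\gamma'$ is not reducible, and so lies on its sail. These two vectors are the preimages of $(i,j)$ under the maps~\eqref{eq:attach}.
\end{proof}

\begin{example}
For $(a,b)=(5,7)$, the word with its depths as subscripts is
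\[
 A_0\,B_4\,A_2\,B_2\,A_4\,B_0\,B_5\,A_1\,B_3\,A_3\,B_1\,B_6.
\]
The letters $A_0,B_0,A_1,B_1$ alternate and give the only marking of height $4$ with $k\ge2$. Hence $m_{5,7}(4)=16+16=32$, as in the introduction.

In general, depths of equal letters are distinct, so~\eqref{eq:height} gives $h(S)\ge k(S)^2$. Whenever they are defined, the values at heights $1,2,3$ are therefore $4,8,12$, and the value at height $4$ is $16$ or $32$.
\end{example}

\subsection{The first edge}
The edge $E_1$ lies in the column $i=1$, where heights can exceed $\min(a,b)$. The factors from $\mathcal U$ then contribute. Write $x_+=\max(x,0)$.

\begin{proposition}\label{prop:first}
For $a\ge2$ and $j<b$,
\[
 c_{1j}=4\sum_{l\ge0}\binom{a-3}{l}\,h(1,j-l)_+,
\]
where $\binom{-1}{l}=(-1)^l$.
\end{proposition}
\begin{proof}
The first two terms of~\eqref{eq:expansion} do not contribute, so only markings with $i(S)=1$ matter. Such a marking has $k=1$ and no outer letter $A$. At $u=0$ we have $s=e=1+v$, $f=1$, and $W=1/(1-v^2)$. The factor from $\mathcal U$ attached to the marking thus reduces to $(1+v)^{a-3}/(1-v)$.

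Let the marked $A$ have depth $\rho$, and suppose that exactly $q$ letters $B$ are outer. Then $j(S)=b-q$, and the marked $B$ has potential $\rho+(q+1)a$. Such a marking exists precisely when this potential is at most $a+b-1$. As $0\le\rho<a$, there are $\min\bigl(a,(b-qa)_+\bigr)$ of them. Division by $1-v$ takes partial sums in $j(S)$, and for $j<b$,
\[
 \sum_{q\ge b-j}\min\bigl(a,(b-qa)_+\bigr)=\bigl(b-(b-j)a\bigr)_+=h(1,j)_+.
\]
Multiplication by $4(1+v)^{a-3}$ gives the formula.
\end{proof}

For $(a,b)=(4,13)$, the points $(1,10)$, $(1,11)$, $(1,12)$ of $E_1$ have coefficients $4,24,56$. The restriction $t\ge2$ in Corollary~\ref{cor:sail} is therefore necessary. Together, that corollary and Proposition~\ref{prop:first} give every sail coefficient inside the critical triangle.

\section{Stability along a residue class}\label{sec:stable}
By~\eqref{eq:height}, a marking of height $d$ uses only letters of depth less than $d$. So $m_{a,b}(d)$ depends only on the cyclic order of those letters.

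\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Lemma~\ref{lem:lift}, the letters $A$, labelled by depth, have the same cyclic order in $\omega(a,b)$ and in $\omega(a,a+b)$.

Let $0\le\sigma<\min(a,b)$. In $\omega(a,b)$, the letter $A$ of depth $a-1-\sigma$ is followed by the position of potential $a+b-1-\sigma$. That position carries the letter $B$ of depth $\sigma$. In $\omega(a,a+b)$, the same letter $A$ is followed by the position of potential $2a+b-1-\sigma$. This again carries the letter $B$ of depth $\sigma$.

Hence the letters of depth less than $\min(a,b)$ have the same cyclic order in the two words. The numbers $n_k(d)$ agree, and~\eqref{eq:count} gives $m_{a,a+b}(d)=m_{a,b}(d)$. The other equality follows from $P_{a,b}(u,v)=P_{b,a}(v,u)$.
\end{proof}

\section{The conjecture that remains}\label{sec:remaining}
Evans, Veselov, and Winn also conjecture that $(c_{ij})$ is log-concave along every row, every column, and every diagonal $i+j=\text{const}$. We have not proved this. The expansion~\eqref{eq:expansion} is valid on the whole Newton polygon, but the exponents of $e$ and $f$ in it can be negative. It is therefore a sum of positive terms only after truncation by height. Each row and each column contains at most one point with $0<h<\min(a,b)$, so comparing consecutive entries on those lines requires control of the factors from $\mathcal U$.

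\end{document}
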